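\documentclass{scrartcl}
\KOMAoptions{paper=letter}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\bl}[1]{\overleftarrow{#1}}
\newcommand{\br}[1]{\overrightarrow{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Strategyproof and Reinforcing Voting Rules for Weakly Single-Peaked Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study voting over linearly ordered alternatives when voters may be indifferent. For voters who report intervals, Lederer (2025) characterized position-threshold rules by robustness, reinforcement, anonymity, unanimity, and a continuity axiom. We replace robustness by the weaker requirement of strategyproofness and characterize the resulting class of rules in closed form. The characterization also holds when voters report entire weakly single-peaked rankings. We then drop continuity and unanimity: every anonymous, strategyproof, and reinforcing rule is determined by positions and thresholds with infinitesimal terms, up to the choice among alternatives between which all voters are indifferent. This last choice can be as complicated as an arbitrary reinforcing rule. Finally, we characterize the robust, anonymous, and reinforcing rules without any further axiom.
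\end{abstract}

\section{Introduction}

When a group has to pick a tax rate, a date, or a location, the alternatives come with a natural order, and it is plausible that the voters' preferences are single-peaked with respect to it \citep{Blac48}. This assumption circumvents the impossibility theorem of \citet{Gibb73} and \citet{Satt75}. By a classical result of \citet{Moul80}, the anonymous, unanimous, and strategyproof rules for single-peaked preferences are obtained by adding fixed phantom votes to the reported peaks and taking the median.

The picture is less complete once voters can be indifferent. A voter then has an interval of favorite alternatives, and there may be further ties in his ranking. Strategyproofness leaves much freedom in the treatment of such voters, and known descriptions of the strategyproof rules rely on auxiliary tie-breaking functions that must themselves be strategyproof \citep{Berg98}.

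Recently, \citet{Lede25} obtained an explicit class of rules for voters who report intervals. His \emph{position-threshold rules} hold a weighted vote between ``left'' and ``right'' at every gap between neighboring alternatives. He showed that they are the only rules that are robust, anonymous, unanimous, reinforcing, and right-biased continuous. Reinforcement says that two electorates that elect the same alternative also elect it jointly. Robustness restricts the effect of shortening an interval and is strictly stronger than strategyproofness. For example, it excludes the rule that spreads each vote uniformly over the reported interval and returns the median. Lederer notes that additional rules appear under strategyproofness and leaves their study to future work.

\paragraph{Contribution.}
We determine what remains of this theorem when its hypotheses are weakened or removed. Our model covers intervals, complete weakly single-peaked rankings, and the ballot formats in between. In particular, we do not assume that a rule only looks at the voters' favorite alternatives.

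Our first result replaces robustness by strategyproofness. We show that the anonymous, unanimous, strategyproof, reinforcing, and right-biased continuous rules are exactly the \emph{generalized position-threshold rules} (Theorem~\ref{thm:main}). At each gap, these rules count a voter fully for the side that he strictly prefers, and they split the vote of an indifferent voter in a proportion that depends on his ballot. The only other constraint is an explicit system of inequalities. Lederer's theorem is the special case of interval ballots in which the proportion does not depend on the ballot. For $m$ alternatives, his class has $2(m-1)$ parameters, whereas ours has $(m^3-m)/6+m-1$ on the same domain.

Our second result also removes continuity and unanimity. We characterize strategyproofness among all anonymous and reinforcing rules by means of positions and thresholds that may contain infinitesimal terms (Theorem~\ref{thm:general}). These parameters determine the winner at every profile, up to alternatives between which all voters are indifferent. One might hope that every such rule is simply a generalized position-threshold rule with infinitesimal parameters. We show that this is false: the remaining choice can simulate any anonymous and reinforcing rule with finitely many ballots and outcomes (Proposition~\ref{prop:wild}). The statement becomes true if reinforcement is strengthened to betweenness or strategyproofness to robustness (Theorem~\ref{thm:lex}). The latter case gives an exact characterization based on only three of Lederer's five axioms.

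As an application, we show that robustness can also be weakened to strategyproofness in the characterization of the endpoint-median rule, and that continuity only serves to break ties there (Theorem~\ref{thm:median}).

\paragraph{Related work.}
The closest work is that of \citet{Lede25}, from which we take the axioms and the idea of positions and thresholds. In his discussion of the independence of the axioms (Remark~1), he observes that more general position functions are possible without robustness, but he proves no characterization for them. For preferences with a unique peak, \citet{JLPV24} show that the anonymous, strategyproof, and reinforcing rules are described by a grading curve that does not depend on the size of the electorate. \citet{LaVa23} study strategyproof grading with blank votes and abstentions. Neither model contains voters who are indifferent among some alternatives but not among all.

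For a fixed electorate, rules for preferences with a plateau are studied by \citet{Moul84}, \citet{Berg98}, and \citet{BeMo09}. \citet{Cant04} and \citet{DPP26} consider other kinds of indifference. For two alternatives, the anonymous and strategyproof rules are known \citep{LaPr20,BRR20}. There are already $2^{n+1}$ of them for $n$ voters, so some axiom such as reinforcement is needed to obtain a description of bounded size. \citet{Yu26} considers the different problem of electing an interval.

Our proofs use three established techniques. The first is the analysis of option sets \citep{BaPe90}. The second is the decomposition of a rule into binary votes \citep{BGS93,NePu07}. The third is the separation of convex cones of profiles \citep{Smit73,Youn75}, which is known to lead to lexicographic or non-Archimedean scores in the absence of continuity \citep[see also][]{Piva13}. The main new step shows that a functional that separates the profiles won by two neighboring alternatives also governs the profiles won by all other alternatives (Lemma~\ref{lem:signs}).

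\section{The Model}

Let $A=\{1,\dots,m\}$ with $m\geq 2$ be the set of alternatives, ordered from left to right, and let $[\ell,r]=\{x\in A\colon \ell\leq x\leq r\}$. A complete and transitive relation $\succsim$ on $A$ is \emph{weakly single-peaked} if $1\precsim\dots\precsim p\succsim\dots\succsim m$ for some $p\in A$. The favorite alternatives of such a relation form an interval.

A \emph{ballot} $b$ is a non-empty set of weakly single-peaked relations that have the same set $T(b)$ of favorite alternatives. We think of $b$ as the sincere report for each of these relations. A \emph{ballot format} $B$ is a set of ballots. It is \emph{rich} if, for every $x\in A$, it has ballots $\bl{x}$ and $\br{x}$ (possibly equal) that contain, respectively, the strict orders
\[
x\succ x-1\succ\dots\succ 1\succ x+1\succ\dots\succ m
\quad\text{and}\quad
x\succ x+1\succ\dots\succ m\succ x-1\succ\dots\succ 1 .
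\]
We call these the left-leaning and the right-leaning order of $x$. The following formats are rich.
\begin{itemize}[leftmargin=*]
\item The \emph{interval domain} has one ballot for each interval $I$, namely the set of all weakly single-peaked relations whose set of favorites is $I$. We identify this ballot with $I$. This is the model of \citet{Lede25}.
\item The \emph{weakly single-peaked domain} has one ballot $\{\succsim\}$ for each weakly single-peaked relation. Every subdomain that contains the strict single-peaked orders is rich too.
\end{itemize}

A \emph{profile} $P$ assigns a ballot $P_i\in B$ to every voter $i$ of a finite, non-empty set of natural numbers. We write $n_P$ for the number of voters, $P_{-i}$ for the ballots of the voters other than $i$, and $P+P'$ for the union of profiles with disjoint electorates. The profile $tP$ consists of $t$ copies of $P$. A \emph{voting rule} $f$ maps every profile to an alternative, and its \emph{range} is the set of alternatives that win at some profile.

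\subsection{Strategyproofness and Robustness}

A rule $f$ is \emph{strategyproof} if $f(P)\succsim f(P')$ whenever $P'$ differs from $P$ only in the ballot of one voter $i$ and ${\succsim}\in P_i$. A rule on the interval domain is \emph{robust} if the following holds whenever a voter reports $[\ell,r]$ with $\ell<r$. Deleting $\ell$ from his interval either keeps the winner or changes it from $\ell$ to $\ell+1$. Deleting $r$ either keeps the winner or changes it from $r$ to $r-1$.

It is convenient to examine both axioms one gap at a time. Let $S\subseteq A$ be non-empty. A \emph{cut} of $S$ is an element $k\in S\setminus\{\max S\}$, and it stands for the gap between $k$ and the next element $k^+$ of $S$. Let $L_k$ be the set of ballots that contain a relation with $k\succ k^+$, and let $R_k$ be the set of ballots that contain a relation with $k^+\succ k$. Unless another set is specified, $S=A$. In that case, an interval $[\ell,r]$ is in $L_k$ if $r\leq k$ and in $R_k$ if $\ell>k$. Otherwise it is in neither set, and we say that it \emph{straddles} $k$.

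A rule $f$ with values in $S$ is \emph{cut-monotone} if, for every cut $k$,
\begin{enumerate}[label=(\roman*)]
\item $f(P)\leq k$ remains true when a voter switches to a ballot in $L_k$, and
\item $f(P)>k$ remains true when a voter switches to a ballot in $R_k$.
\end{enumerate}
Part (2) of the next proposition is essentially a restatement of Proposition~1 of \citet{Lede25}.

\begin{proposition}\label{prop:cuts}
\emph{(1)} Every cut-monotone rule is strategyproof. \emph{(2)} A rule on the interval domain is robust if and only if it is cut-monotone and, for every cut $k$, the truth of $f(P)\leq k$ is unaffected by exchanging one interval that straddles $k$ for another.
\end{proposition}
\begin{proof}
(1) Suppose that a voter with ballot $b$ can change the winner from $x$ to $y$, say with $x<y$. For every cut $k$ with $x\leq k<y$, switching back to $b$ destroys the property $f(P)>k$. Hence $b\notin R_k$, that is, $k\succsim k^+$ for all ${\succsim}\in b$. By transitivity, $x\succsim y$.

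(2) Let $F_k(P)$ be $1$ if $f(P)\leq k$ and $0$ otherwise. Robustness says exactly that deleting a left endpoint $\ell$ weakly decreases $F_\ell$, that deleting a right endpoint $r$ weakly increases $F_{r-1}$, and that neither deletion affects any other $F_k$.

The cut $k$ divides the intervals into three classes: $L_k$, $R_k$, and the straddling ones. Any two intervals of one class are connected by deletions and insertions that do not affect $F_k$. Moreover, passing from $\{k+1\}$ to $[k,k+1]$ to $\{k\}$ weakly increases $F_k$. So robustness implies the stated conditions. Conversely, deleting $\ell$ changes the class of an interval only at the cut $\ell$, where it enters $R_\ell$. Deleting $r$ changes it only at the cut $r-1$, where it enters $L_{r-1}$. So the conditions imply robustness.
\end{proof}

\subsection{Further Axioms}

\paragraph{Anonymity and unanimity.} A rule is \emph{anonymous} if the winner depends only on how often each ballot is cast. It is \emph{unanimous} if $f(P)=x$ whenever $T(P_i)=\{x\}$ for all voters $i$.

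\paragraph{Reinforcement and betweenness.} A rule is \emph{reinforcing} if $f(P)=f(P')$ implies $f(P+P')=f(P)$. It satisfies the stronger axiom of \emph{betweenness} if $f(P)\leq f(P')$ implies $f(P)\leq f(P+P')\leq f(P')$.

\paragraph{Right-biased continuity.} Following \citet{Lede25}, we call a rule \emph{right-biased continuous} if the following holds for all profiles $P$ and $P'$.
\begin{enumerate}[label=(\roman*)]
\item If $f(P')\leq f(P)$, then $f(tP+P')=f(P)$ for some $t\geq1$.
\item If $f(P)<f(P')$, then $f(P)\leq f(tP+P')\leq x$ for some $t\geq 1$ and some $x\in\bigcup_i T(P_i)$.
\end{enumerate}

\subsection{Generalized Position-Threshold Rules}

A \emph{pair} $(\pi,\theta)$ consists of a \emph{position} $\pi(b,k)\in[0,1]$ for every ballot $b$ and cut $k$, and a \emph{threshold} $\theta_k\in(0,1)$ for every cut $k$, such that
\[
\pi(b,k)=1\ \text{ if } b\in L_k\qquad\text{and}\qquad \pi(b,k)=0\ \text{ if } b\in R_k .
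\]
Thus $\pi(b,k)$ is the fraction of a vote that $b$ casts for the left side of the cut. The \emph{margins} of a ballot and of a profile are
\[
\sigma_k(b)=\pi(b,k)-\theta_k\qquad\text{and}\qquad \sigma_k(P)=\sum_i\sigma_k(P_i).
\]
The pair is \emph{compatible} if, for all consecutive cuts $k$ and $k^+$, there is $\lambda_k>0$ such that
\begin{equation}\label{eq:compatible}
\sigma_{k^+}(b)\geq\lambda_k\,\sigma_k(b)\qquad\text{for all } b\in B.
\end{equation}

\begin{definition}[Generalized position-threshold rules]\label{def:rule}
The \emph{generalized position-threshold rule} of a compatible pair $(\pi,\theta)$ elects the smallest cut $k$ with $\sigma_k(P)\geq0$. If there is no such cut, it elects the right-most alternative.
\end{definition}

On the interval domain, we obtain the position-threshold rules of \citet{Lede25} by giving all intervals that straddle $k$ the same position $\alpha_k$. He defines compatibility by requiring that $\sigma_k(P)\geq0$ implies $\sigma_{k+1}(P)\geq0$. The proof of Theorem~\ref{thm:main} shows that this is equivalent to \eqref{eq:compatible}.

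For an example, let every ballot $b$ distribute one unit of mass over $T(b)$, let $\pi(b,k)$ be its mass on $[1,k]$, and let $\theta_k=\frac12$. This pair is compatible with $\lambda_k=1$, and the rule elects the left-most median of the total mass. We call such rules \emph{spread medians}. Putting half of the mass on each endpoint gives Lederer's \emph{endpoint-median rule}. Uniform spreading is not robust: a single voter obtains $2$ by reporting $[1,3]$, but $1$ by reporting $[1,2]$. On the weakly single-peaked domain, the distribution may depend on the whole ranking. For instance, a voter's mass may go to his left-most favorite if $1\succ m$ and to his right-most favorite otherwise.

\paragraph{Lexicographic parameters.}
Let $\F=\R(\eps)$ be the field of real rational functions in $\eps$. We order it by declaring $g>0$ if $g(\eps)>0$ for all sufficiently small real $\eps>0$. A \emph{lexicographic pair for $S$} is defined like a pair, using the cuts of $S$ and values in $\F$. It is compatible if \eqref{eq:compatible} holds for some positive $\lambda_k\in\F$. In that case, Definition~\ref{def:rule} gives a rule with values in $S$, which we call a \emph{lexicographic position-threshold rule on $S$}. The limits of $\pi$, $\theta$, and $\sigma$ as $\eps\to0$ are real numbers, denoted by $\pi^0$, $\theta^0$, and $\sigma^0$.

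The infinitesimal terms break ties. For example, $\alpha_k=\frac12+\eps$ and $\theta_k=\frac12+\frac{\eps}{3}$ give a variant of the endpoint-median rule. It resolves a tie at a cut in favor of the left side if and only if at least a third of the voters straddle that cut.

\section{Results}

Section~\ref{sec:main} replaces robustness by strategyproofness, Section~\ref{sec:general} removes continuity and unanimity, and Section~\ref{sec:median} treats the endpoint-median rule. The full proofs of Theorems~\ref{thm:main} to~\ref{thm:lex} are in the appendix.

\subsection{A Characterization of Generalized Position-Threshold Rules}\label{sec:main}

\begin{theorem}\label{thm:main}
A voting rule on a rich ballot format is strategyproof, anonymous, unanimous, reinforcing, and right-biased continuous if and only if it is a generalized position-threshold rule. The pair $(\pi,\theta)$ is uniquely determined by the rule.
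\end{theorem}
\begin{proof}[Proof Sketch]
Under a compatible pair, $f(P)\leq k$ holds if and only if $\sigma_k(P)\geq0$. The axioms follow easily from this.

For the converse, we first show that the alternatives that a voter can obtain by changing his ballot form an interval, which implies that $f$ is cut-monotone. For rankings with ties, this step needs anonymity \citep[cf.][Example~1]{DPP26}.

Next, fix a cut $k$. By reinforcement, the profiles won by $k$ are closed under addition, and so are those won by $k+1$. We separate the two sets strictly by an $\F$-valued linear functional. Cut-monotonicity allows us to choose it maximal on $L_k$ and minimal on $R_k$, so it is a margin $\sigma_k$.

Reinforcement does not say that the profiles with $f(P)\leq k$ are closed under addition, and without continuity this can fail. We use an exchange argument instead. If $f(P)\leq k$ and some voter casts a ballot in $L_k$, then $P$ can be turned into a profile won by $k$ without increasing $\sigma_k$. Hence $\sigma_k(P)>0$. It follows that $f(P)\leq k$ implies $\sigma_k^0(P)\geq0$ for all profiles, and symmetrically that $f(P)>k$ implies $\sigma^0_k(P)\leq0$. Finally, continuity settles the case $\sigma_k^0(P)=0$, and Farkas' lemma yields \eqref{eq:compatible}.
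\end{proof}

\begin{remark}
Theorem~\ref{thm:main} implies the main theorem of \citet{Lede25}. By Proposition~\ref{prop:cuts}, a robust rule is strategyproof and treats all intervals that straddle $k$ alike at the cut $k$. By uniqueness, these intervals have the same position.

Without robustness, each of the $k(m-k)$ straddling intervals has its own position. This gives $(m^3-m)/6$ positions and $m-1$ thresholds, and all of them can be varied independently. Indeed, for uniform spreading with strictly decreasing thresholds, all inequalities in \eqref{eq:compatible} are strict for $\lambda_k=1$, so they survive small perturbations.
\end{remark}

\begin{remark}
Applying \eqref{eq:compatible} to the ballots $\bl{m}$ and $\br{1}$ gives $\theta_{k+1}/\theta_k\leq\lambda_k\leq(1-\theta_{k+1})/(1-\theta_k)$. So the thresholds are non-increasing, and $\theta_k=\theta_{k+1}$ forces $\lambda_k=1$. If all thresholds are $\frac12$, compatibility therefore means that $\pi(b,k)$ is non-decreasing in $k$. The rules with these thresholds are thus exactly the spread medians.
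\end{remark}

\subsection{Dropping Continuity and Unanimity}\label{sec:general}

Without unanimity, the range $S$ can be a proper subset of $A$. Given a lexicographic pair for $S$, we define two alternatives for every profile $P$ and voter $i$:
\begin{align*}
\underline{x}_i(P)&=\min\{x\in S\colon \sigma_k(P_{-i})+1-\theta_k\geq0\text{ for all cuts }k\geq x\},\\
\overline{x}_i(P)&=\max\{x\in S\colon \sigma_k(P_{-i})-\theta_k<0\text{ for all cuts }k<x\}.
\end{align*}
They describe how far the voter can pull the outcome by casting his whole vote for the left or for the right at every cut. His \emph{menu} is $M_i(P)=S\cap[\underline{x}_i(P),\overline{x}_i(P)]$. An alternative $x$ is \emph{admissible} at $P$ if, for every voter $i$, we have $x\in M_i(P)$ and $x\succsim y$ for all $y\in M_i(P)$ and ${\succsim}\in P_i$. If two alternatives are admissible, every voter is indifferent between them.

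\begin{theorem}\label{thm:general}
Let $f$ be an anonymous and reinforcing voting rule on a rich ballot format, and let $S$ be its range. Then $f$ is strategyproof if and only if there is a lexicographic pair for $S$ such that $f(P)$ is admissible at every profile $P$. This pair can be chosen so that the following holds for all profiles $P$ and cuts $k$.
\begin{enumerate}[label=(\alph*)]
\item If $P$ contains a ballot from $L_k$ and a ballot from $R_k$, then $f(P)\leq k$ if and only if $\sigma_k(P)\geq0$.
\item If $\sigma_k^0(P)>0$, then $f(P)\leq k$. If $\sigma^0_k(P)<0$, then $f(P)>k$.
\end{enumerate}
\end{theorem}

By (b), every anonymous, strategyproof, and reinforcing rule follows the formula of Definition~\ref{def:rule} with real parameters on all profiles outside $|S|-1$ hyperplanes. On these hyperplanes, the infinitesimal terms determine the outcome up to the indifference of all voters.

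Theorem~\ref{thm:general} does not claim that the pair is compatible, nor that every pair comes from a rule. Under a stronger form of reinforcement or of strategyproofness, we obtain an exact closed form.

\begin{theorem}\label{thm:lex}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item A voting rule on a rich ballot format satisfies anonymity, strategyproofness, and betweenness if and only if it is a lexicographic position-threshold rule on some set $S\subseteq A$.
\item A voting rule on the interval domain is anonymous, robust, and reinforcing if and only if it is a lexicographic position-threshold rule on some interval $S\subseteq A$ in which, for every cut $k$ of $S$, all intervals that straddle $k$ have the same position $\alpha_k$.
\end{enumerate}
\end{theorem}

We now show that neither gap between Theorems~\ref{thm:general} and~\ref{thm:lex} can be closed: the choice among admissible alternatives need not have any threshold structure, and the pair need not be compatible.

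\begin{proposition}\label{prop:wild}
Let $K=[p,q]$, and let $h$ be any anonymous and reinforcing rule that maps profiles of intervals containing $K$ to alternatives in $K$. Then $h$ extends to an anonymous, unanimous, strategyproof, and reinforcing rule on the interval domain.
\end{proposition}
\begin{proof}
Fix an irrational $\vartheta\in(0,1)$. Let $\sigma_k(P)$ be $1-\vartheta$ times the number of voters in $L_k$ minus $\vartheta$ times the number of voters in $R_k$, and put $\sigma_0=-1$ and $\sigma_m=1$. This quantity is non-decreasing in $k$, and it vanishes only if all voters straddle $k$. Hence the set $\Phi(P)=\{x\in A\colon\sigma_{x-1}(P)\leq0\leq\sigma_x(P)\}$ is a singleton if the intersection $J(P)$ of the reported intervals is empty. Otherwise, $\Phi(P)=J(P)$.

In the first case, let $f(P)$ be the element of $\Phi(P)$. If $J(P)=[\ell,r]$, let $f(P)=h(P)$ if $K\subseteq J(P)$, let $f(P)=\ell$ if $\ell>p$, and let $f(P)=r$ if $\ell\leq p$ and $r<q$. This rule is anonymous and unanimous, and it extends $h$. If $f(P)\leq k$, then $\sigma_k(P)\geq0$, and after a switch to a ballot in $L_k$ the margin is strictly positive. Together with the symmetric statement, this shows that $f$ is cut-monotone and thus strategyproof.

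For reinforcement, let $f(P)=f(P')=x$. Then $x\in\Phi(P+P')$, so we may assume that $J(P+P')=J(P)\cap J(P')$ is non-empty. It then contains $x$. If both $J(P)$ and $J(P')$ contain $K$, we use that $h$ is reinforcing. If one of them has a left endpoint greater than $p$, this endpoint is $x$, and it is also the left endpoint of $J(P+P')$. Otherwise, both left endpoints are at most $p$ and one right endpoint is smaller than $q$. This right endpoint is $x$, and it is also the right endpoint of $J(P+P')$. In all cases, $f(P+P')=x$.
\end{proof}

There are $p(m-q+1)$ intervals that contain $K$. For large $m$, every anonymous and reinforcing rule with finitely many ballots and outcomes therefore occurs as $h$, after relabeling and duplicating ballots.

\begin{remark}\label{rem:incompatible}
Even up to indifference, the rules of Theorem~\ref{thm:general} need not be lexicographic position-threshold rules. Take the interval domain with $m=3$. Let $\ell_k$ and $r_k$ count the voters in $L_k$ and $R_k$, and let $z$ count those who report $A$. Elect $1$ if $(\ell_1-2r_1,z)$ is lexicographically positive. Otherwise, elect $3$ if $(r_2-2\ell_2,z)$ is lexicographically positive, and elect $2$ if it is not.

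Both conditions and their negations are preserved under addition, so the rule is reinforcing. If both conditions hold, then $\ell_1\geq2r_1\geq2r_2\geq4\ell_2\geq4\ell_1$, so all voters report $A$. At all other profiles, each cut is thus decided by its own condition, and it follows that the rule is cut-monotone.

The profiles $(\{1\},\{1\},\{2\})$ and $(\{2\},\{3\},\{3\})$ both elect $2$. Adding a voter who reports $A$ changes the winners to $1$ and $3$, respectively. In all four profiles, the winner is some voter's unique favorite. A rule that agrees with these outcomes and satisfies betweenness would have to elect both $1$ and $3$ when a single voter reports $A$.
\end{remark}

\subsection{Characterization of the Endpoint-Median Rule}\label{sec:median}

We return to the interval domain. A rule satisfies the \emph{majority criterion} if it elects $x$ whenever more than half of the voters report $\{x\}$. It is \emph{strongly unanimous} if it elects an alternative that lies in all reported intervals whenever there is one. \citet{Lede25} showed that the endpoint-median rule is the only position-threshold rule with both properties.

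For a profile with $n$ voters, let $e_1\leq\dots\leq e_{2n}$ be the endpoints of the reported intervals, where singletons count twice. The endpoint-median rule elects $e_n$.

\begin{theorem}\label{thm:median}
Every anonymous, strategyproof, and reinforcing rule on the interval domain that satisfies the majority criterion and strong unanimity always elects an alternative in $[e_n,e_{n+1}]$. The endpoint-median rule is the only such rule that is right-biased continuous.
\end{theorem}
\begin{proof}
Let $f$ be such a rule. Its range is $A$. Take the pair of Theorem~\ref{thm:general}, and fix a cut $k$ and an integer $t\geq1$. The majority criterion determines the winners of $(t+1)\{k\}+t\{k+1\}$ and of $t\{k\}+(t+1)\{k+1\}$. By (b), we get $\frac{t}{2t+1}\leq\theta_k^0\leq\frac{t+1}{2t+1}$. Since $t$ is arbitrary, $\theta^0_k=\frac12$.

If $I$ straddles $k$, strong unanimity determines the winners of $tI+\{k\}$ and $tI+\{k+1\}$. By (b), we get $-\frac12\leq t\sigma^0_k(I)\leq\frac12$ for all $t$, so $\sigma_k^0(I)=0$. Consequently, $2\sigma^0_k(P)=|\{j\colon e_j\leq k\}|-n$, and (b) gives $e_n\leq f(P)\leq e_{n+1}$.

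If $f$ is right-biased continuous, the proof of Theorem~\ref{thm:main} shows that $f(P)\leq k$ if and only if $\sigma^0_k(P)\geq0$. Hence $f(P)=e_n$. Conversely, the endpoint-median rule satisfies the axioms of Theorem~\ref{thm:main}. If a majority reports $\{x\}$, more than $n$ endpoints equal $x$, so $e_n=x$. If the intervals have a common element, $e_n$ is the largest left endpoint, which lies in all of them.
\end{proof}

\section{Conclusion}

We have shown that anonymity, strategyproofness, and reinforcement already force a voting rule for weakly single-peaked preferences to compare summed positions with thresholds. The other assumptions of Lederer's theorem play narrower roles. Robustness makes all indifferent voters count alike, unanimity fixes the range, and continuity excludes vanishing or full thresholds and fixes the tie-breaking. With continuity, betweenness, or robustness, we have listed all rules explicitly.

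In the general case, our description is exact up to the indifference of all voters, and Proposition~\ref{prop:wild} explains why the remaining choice is left unspecified. We have not found explicit inequalities that describe which incompatible lexicographic pairs occur in Theorem~\ref{thm:general}. It would also be interesting to extend the results to a continuum of alternatives and to compare the welfare guarantees of different spread medians.

\appendix

\section{Proofs of Theorems \ref{thm:main} to \ref{thm:lex}}

We verify the axioms in Section~\ref{app:axioms}, derive the parameters in Section~\ref{app:derive}, and assemble the proofs in Section~\ref{app:proofs}.

\subsection{Axiomatics of Generalized Position-Threshold Rules}\label{app:axioms}

\begin{lemma}\label{lem:axioms}
Every lexicographic position-threshold rule $f$ satisfies $f(P)\leq k\iff\sigma_k(P)\geq0$ for all cuts $k$. It is anonymous and cut-monotone, and it satisfies betweenness. If $S=A$ and the parameters are real, it is also unanimous and right-biased continuous.
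\end{lemma}
\begin{proof}
Summing \eqref{eq:compatible} over the voters shows that $\sigma_k(P)\geq0$ implies $\sigma_{k^+}(P)\geq0$, which proves the equivalence. Anonymity is clear. The rule is cut-monotone because $\sigma_k$ is maximal on $L_k$ and minimal on $R_k$. Betweenness holds because both $\sigma_k\geq0$ and $\sigma_k<0$ are preserved under adding profiles.

Now let $S=A$, let the parameters be real, and let $T(b)=[\ell,r]$. If $\ell>1$, then $b\in R_{\ell-1}$, so $\sigma_{\ell-1}(b)<0$. If $r<m$, then $b\in L_r$, so $\sigma_r(b)>0$. By \eqref{eq:compatible}, it follows that $\sigma_k(b)>0$ for all cuts $k\geq r$. These facts imply unanimity.

For continuity, let $x=f(P)$. If $f(P')\leq x$, then $f(tP+P')\leq x$ by betweenness. If $x>1$, we have $\sigma_{x-1}(P)<0$, so $\sigma_{x-1}(tP+P')<0$ for large $t$. Hence $f(tP+P')=x$ for large $t$. If $x<f(P')$, then $f(tP+P')\geq x$ by betweenness. Let $r=\max\bigcup_iT(P_i)$. Either $r=m$ or $\sigma_r(P)>0$, and in both cases $f(tP+P')\leq r$ for large $t$.
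\end{proof}

\subsection{Derivation of Positions and Thresholds}\label{app:derive}

Throughout this section, $f$ is an anonymous, strategyproof, and reinforcing rule on a rich format $B$, and $S$ is its range. We restrict all relations to $S$ and rename the elements of $S$ as $1,\dots,m$. The restricted relations are weakly single-peaked. For $x\in S$, the ballots $\bl{x}$ and $\br{x}$ contain the two leaning orders of $x$ on $S$. These two ballots belong to $L_k$ for $k\geq x$ and to $R_k$ for $k<x$. We do not use the sets $T(b)$ in this section, and our assumptions are symmetric under reversing the order of the alternatives.

By anonymity, we treat profiles as multisets of ballots, or as non-zero vectors in $\mathbb{N}_0^B$ with unit vectors $\mathbf{e}_b$. Margins extend linearly to $\Q^B$.

Fix a number $n$ of voters. For a multiset $Q$ of fewer than $n$ ballots, the \emph{option set} $O(Q)$ is the set of winners of the $n$-voter profiles that contain $Q$. We repeatedly use the following fact:
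\begin{equation}\label{eq:best}
\text{if $b$ contains a strict order $\succ$, then $f\bigl(Q+(n-|Q|)b\bigr)$ is the $\succ$-best element of $O(Q)$.}
\end{equation}
To see this, start from any profile that contains $Q$ and let the other voters switch to $b$ one at a time. By strategyproofness, no step makes the winner worse with respect to $\succ$.

\begin{lemma}\label{lem:options}
For every $n$, we have $O(\emptyset)=S$, and every option set is an interval. Moreover, $f$ is cut-monotone. A profile with all ballots in $L_k$ has a winner at most $k$, and a profile with all ballots in $R_k$ has a winner greater than $k$. In particular, $L_k\cap R_k=\emptyset$.
\end{lemma}
\begin{proof}
If $f(P)=x$, then $f(n_P\br{x})=x$ by \eqref{eq:best}. By reinforcement, $f(n\br{x})$ does not depend on $n$. So $O(\emptyset)=S$ for all $n$.

We show by induction on $|Q|$ that $O(Q)$ is an interval. Let $Q=Q'+c$ for a ballot $c$, and let $p=n-|Q|\geq1$. Suppose that $x\notin O(Q)$ although $O(Q)$ has elements on both sides of $x$. Let $y<x<z$ be the closest ones. Since $O(Q)\subseteq O(Q')$ and $O(Q')$ is an interval, $x\in O(Q')$. We claim that
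\begin{equation}\label{eq:left}
O(Q'+\br{y})\subseteq[1,x-1].
\end{equation}

By \eqref{eq:best}, $f(Q'+c+p\bl{x})=y$. Strategyproofness for a voter with ballot $\br{y}$ then gives $f(Q'+\br{y}+p\bl{x})=y$. Applying \eqref{eq:best} again, we obtain $x\notin O(Q'+\br{y})$.

On the other hand, $f(Q'+(p+1)\br{x})=x$ by \eqref{eq:best}. By strategyproofness, $w=f(Q'+\br{y}+p\br{x})$ is at least as good as $x$ in the right-leaning order of $y$, which means $y\leq w\leq x$. Since $x\notin O(Q'+\br{y})$, we have $w<x$. By \eqref{eq:best}, $w$ is the best element of $O(Q'+\br{y})$ in the right-leaning order of $x$. This order ranks all of $[x,m]$ above $w$, which proves \eqref{eq:left}.

Symmetrically, $O(Q'+\bl{z})\subseteq[x+1,m]$. As $|Q'|+2\leq n$, some $n$-voter profile contains $Q'+\br{y}+\bl{z}$. Its winner lies in both option sets, a contradiction.

For cut-monotonicity, let $f(P)\leq k$, and let voter $i$ switch to a ballot $b\in L_k$. Suppose that the new winner is $x>k$. The interval $O(P_{-i})$ then contains $k$. Some ${\succsim}\in b$ has $k\succ k+1$, and weak single-peakedness gives $k+1\succsim x$. So a voter with ballot $b$ can manipulate, a contradiction. The condition for $R_k$ is symmetric. The remaining claims follow by starting from an $n$-voter profile won by $1$ or by $m$ and replacing its ballots one at a time.
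\end{proof}

The following separation lemma is standard, and we include a proof for completeness. A \emph{cone} is a non-empty subset of $\Q^d$ that is closed under addition and under multiplication by non-negative rationals.

\begin{lemma}\label{lem:cone}
For every cone $C\subseteq\Q^d$, there is $u\in\R[\eps]^d$ such that $u\cdot c\geq0$ for all $c\in C$, with equality if and only if $-c\in C$.
\end{lemma}
\begin{proof}
We use induction on the dimension of the rational span $V$ of $C$. If $C=V$, take $u=0$. Otherwise, the real convex cone generated by $C$ is not the whole real span of $C$. Indeed, if it were, Carath\'eodory's theorem would express every $v\in V$ as a non-negative combination of linearly independent elements of $C$. The coefficients would be rational, so $v\in C$.

A supporting hyperplane at the origin thus gives $w\in\R^d$ that is non-negative on $C$ and does not vanish on all of $C$. The cone $C'=\{c\in C\colon w\cdot c=0\}$ spans a proper subspace of $V$. Let $u'$ be its vector from the induction hypothesis, and set $u=w+\eps u'$. If $c\in C\setminus C'$, then $u\cdot c>0$ and $-c\notin C$. If $c\in C'$, then $u\cdot c=\eps u'\cdot c\geq0$. Equality holds if and only if $-c\in C'$, which here is equivalent to $-c\in C$.
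\end{proof}

Call $u\in\F^B$ \emph{$k$-extremal} if it attains its maximum $u^+$ at every ballot of $L_k$, attains its minimum $u^-$ at every ballot of $R_k$, and satisfies $u^+>0>u^-$. Such a vector defines positions and a threshold for the cut $k$ by
\begin{equation}\label{eq:normalize}
\pi(b,k)=\frac{u_b-u^-}{u^+-u^-}\qquad\text{and}\qquad\theta_k=\frac{-u^-}{u^+-u^-}.
\end{equation}
The resulting margin is $\sigma_k(b)=u_b/(u^+-u^-)$, a positive multiple of $u$.

\begin{lemma}\label{lem:separate}
Let $k$ be a cut, and let $U$ and $W$ be non-empty sets of profiles that are closed under addition, such that $f\leq k$ on $U$ and $f>k$ on $W$. Then there are positions and a threshold in $\F$ for the cut $k$ such that $\sigma_k>0$ on $U$ and $\sigma_k<0$ on $W$.
\end{lemma}
\begin{proof}
A \emph{move} is a vector $\mathbf{e}_b-\mathbf{e}_c$ with $b\in L_k$ or $c\in R_k$. By cut-monotonicity, applying a move to a profile that contains $c$ preserves the property $f\leq k$. Let $C$ be the cone generated by $U$, $-W$, and the moves.

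We claim that no element of $U\cup(-W)$ has its negative in $C$. Otherwise, clearing denominators gives $w=v+D$, where $D$ is a sum of moves and where $v\in U\cup\{0\}$ and $w\in W\cup\{0\}$ are not both zero. Moves preserve the number of voters, so $v\in U$ and $w\in W$.

By cut-monotonicity, exchanging ballots within $L_k$ or within $R_k$ does not affect whether $f\leq k$. We may therefore treat each of these two disjoint sets as a single ballot and discard the moves that become zero. Starting from $v$, we first apply all moves that remove the ballot $R_k$, and then all other moves, each of which adds the ballot $L_k$. The count of $R_k$ only decreases, the count of $L_k$ only increases, and every other count first increases and then decreases. Since all counts are non-negative in $v$ and in $w$, they are non-negative throughout. Hence $f(w)\leq k$, contradicting $w\in W$.

By the claim, Lemma~\ref{lem:cone} gives a vector $u$ that is positive on $U$, negative on $W$, and non-negative on all moves. It is thus $k$-extremal, and we apply \eqref{eq:normalize}.
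\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem:signs}
There is a lexicographic pair such that the following holds for all profiles $P$ and cuts $k$.
\begin{enumerate}[label=(\arabic*)]
\item $\sigma_k(P)>0$ if $f(P)=k$, or if $f(P)\leq k$ and $P$ contains a ballot from $L_k$.
\item $\sigma_k(P)<0$ if $f(P)=k+1$, or if $f(P)>k$ and $P$ contains a ballot from $R_k$.
\item $\sigma^0_k(P)\geq0$ if $f(P)\leq k$, and $\sigma_k^0(P)\leq0$ if $f(P)>k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each cut $k$, apply Lemma~\ref{lem:separate} to the profiles won by $k$ and those won by $k+1$. Both sets are closed under addition by reinforcement. This proves the first cases of (1) and (2).

Now let $f(P)\leq k$, and suppose that $P$ contains a ballot from $L_k$. It suffices to find a profile $P'$ with $f(P')=k$ and $\sigma_k(P')\leq\sigma_k(P)$. Put $c=\br{k}$ and $d=\br{k+1}$, so that $c\in L_k$ and $d\in R_k$. First, replace the ballot from $L_k$ by $c$. This keeps the margin $\sigma_k$, and the winner is still at most $k$. If the winner is $k$, we are done. Otherwise, $k\geq2$ and the winner is at most $k-1$. Note that $c$ and $d$ both belong to $R_{k-1}$.

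Next, replace the ballots of the other voters by $d$, one at a time. This never increases $\sigma_k$. At the end, all ballots are in $R_{k-1}$, so the winner is at least $k$ by Lemma~\ref{lem:options}. Hence some step, in which a ballot $b$ is replaced, satisfies
\[
f(Q+b+c)\leq k-1\qquad\text{and}\qquad f(Q+d+c)\geq k .
\]
Since $c\in R_{k-1}$, cut-monotonicity at $k-1$ turns the first inequality into $f(Q+b+d)\leq k-1$. In particular, $f(Q+b+d)\leq k$. Since $c\in L_k$, cut-monotonicity at $k$ allows us to replace $b$ by $c$, so $f(Q+c+d)\leq k$. By anonymity, $P'=Q+c+d$ is therefore won by $k$. This proves (1), and (2) is symmetric.

For (3), let $f(P)\leq k$ and $t\geq1$. By reinforcement, $f(tP)\leq k$. Replacing one ballot of $tP$ by $c$ preserves this inequality and increases $\sigma_k$ by at most $1$. By (1), $t\sigma_k(P)+1>0$. Thus $\sigma_k^0(P)\geq-1/t$ for all $t$, so $\sigma_k^0(P)\geq0$. The other statement is symmetric.
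\end{proof}

For Theorem~\ref{thm:lex}, we also need to make a lexicographic pair compatible.

\begin{lemma}\label{lem:compatible}
Suppose that a lexicographic pair $(\pi,\theta)$ satisfies $\sigma_k(P)>0$ whenever $f(P)\leq k$ and $\sigma_k(P)<0$ whenever $f(P)>k$. Then some compatible lexicographic pair $(\pi',\theta')$ has the same property and satisfies $\pi'(b,k)=\pi'(c,k)$ whenever $\pi(b,k)=\pi(c,k)$.
\end{lemma}
\begin{proof}
Every non-zero $y\in\Q_{\geq0}^B$ is a positive multiple of a profile. Hence, for $y\in\Q_{\geq0}^B$ and consecutive cuts,
\begin{equation}\label{eq:nested}
\sigma_k(y)\geq0\implies\sigma_{k+1}(y)\geq0\qquad\text{and}\qquad\sigma_k(y)>0\implies\sigma_{k+1}(y)>0 .
\end{equation}
Consider $(\Q^B)^{m-1}$, with one block for each cut. Let $C$ be the cone generated by two kinds of vectors, which are zero outside the blocks mentioned:
\begin{itemize}[leftmargin=*]
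\item a vector $z\in\Q^B$ with $\sigma_k(z)\geq0$ in block $k$;
\item $-y$ in block $k$ and $y$ in block $k+1$, where $y\in\Q^B_{\geq0}$ and $k\leq m-2$.
\end{itemize}

We claim that a generator $z$ in block $j$ with $\sigma_j(z)>0$ does not have its negative in $C$. Otherwise, collecting terms gives vectors $z_k$ and $y_k\geq0$ with $y_0=y_{m-1}=0$ such that
\[
y_k=z_k+y_{k-1}\quad\text{and}\quad\sigma_k(z_k)\geq0\quad\text{for all cuts $k$},\qquad\sigma_j(z_j)>0 .
\]
By \eqref{eq:nested} and induction, $\sigma_k(y_k)\geq0$ for all cuts $k$, and $\sigma_k(y_k)>0$ for $k\geq j$. This contradicts $y_{m-1}=0$.

Let $(u^1,\dots,u^{m-1})$ be the vector given by Lemma~\ref{lem:cone} for $C$. The generators of the second kind show that $u^{k+1}_b\geq u^k_b$ for all ballots $b$. The generators of the first kind and the claim show that $u^k\cdot z$ has the same sign as $\sigma_k(z)$ for all $z\in\Q^B$. Taking $z=\mathbf{e}_b$ and $z=\mathbf{e}_b-\mathbf{e}_c$, we see that $u^k$ is $k$-extremal and takes equal values at ballots with equal positions.

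Define $(\pi',\theta')$ by \eqref{eq:normalize}. Its margins satisfy $u^k=\mu_k\sigma'_k$ for some $\mu_k>0$. So they have the required signs, and \eqref{eq:compatible} holds with $\lambda_k=\mu_k/\mu_{k+1}$.
\end{proof}

\subsection{Proofs of the Theorems}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that $f$ always elects an admissible alternative. The menu $M_i(P)$ does not depend on voter $i$'s ballot. So any deviation of this voter leads to an element of $M_i(P)$, and he weakly prefers $f(P)$ to all of these. Hence $f$ is strategyproof.

Conversely, let $f$ be strategyproof. Rename $S$ as in Section~\ref{app:derive}, and take the pair of Lemma~\ref{lem:signs}. Statements (a) and (b) follow directly from that lemma.

Fix a profile $P$ and a voter $i$. By Lemma~\ref{lem:options} and \eqref{eq:best}, $O(P_{-i})$ is the interval from $x=f(P_{-i}+\br{1})$ to $y=f(P_{-i}+\bl{m})$. The ballot $\br{1}$ belongs to every $L_k$, so $\sigma_k(P_{-i}+\br{1})=\sigma_k(P_{-i})+1-\theta_k$. By Lemma~\ref{lem:signs}, this number is positive for all cuts $k\geq x$, and it is negative for $k=x-1$ if $x>1$. Thus $x=\underline{x}_i(P)$. Likewise, $\sigma_k(P_{-i})-\theta_k$ is negative for all cuts $k<y$, and it is positive for $k=y$ if $y<m$. Thus $y=\overline{x}_i(P)$.

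It follows that $M_i(P)=O(P_{-i})$ for every voter $i$. Strategyproofness now says that $f(P)$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Generalized position-threshold rules satisfy the axioms by Lemma~\ref{lem:axioms} and Proposition~\ref{prop:cuts}. Conversely, let $f$ satisfy the axioms. By unanimity, its range is $A$. Take the pair of Lemma~\ref{lem:signs}. We show that $(\pi^0,\theta^0)$ is a compatible real pair that induces $f$.

Fix a cut $k$. Part (ii) of continuity, applied to the one-voter profiles $\br{k}$ and $\br{k+1}$, gives $t$ with $f(t\br{k}+\br{k+1})=k$. By Lemma~\ref{lem:signs}(3), $t(1-\theta_k^0)-\theta^0_k\geq0$, so $\theta_k^0<1$.

Next, let $f(P)>k$. Since $f(\br{1})=1$, part (i) of continuity gives $t$ with $f(tP+\br{1})>k$. Hence $t\sigma_k^0(P)+1-\theta^0_k\leq0$, and so $\sigma_k^0(P)<0$. For $P=\bl{m}$, this gives $\theta_k^0>0$. Together with Lemma~\ref{lem:signs}(3), we have shown that
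\[
f(P)\leq k\iff\sigma_k^0(P)\geq0 .
\]

In particular, for consecutive cuts, $\sigma^0_k(v)\geq0$ implies $\sigma^0_{k+1}(v)\geq0$ for all $v\in\Q^B_{\geq0}$. This extends to $v\in\R^B_{\geq0}$. Indeed, adding a small multiple of $\mathbf{e}_{\br{1}}$ to $v$ makes $\sigma_k^0$ strictly positive, so $v$ is a limit of non-negative rational vectors on which $\sigma^0_k$ is positive. By Farkas' lemma, there is $\lambda_k\geq0$ with $\sigma^0_{k+1}(b)\geq\lambda_k\sigma^0_k(b)$ for all ballots $b$. For $b=\bl{m}$, this reads $\theta^0_{k+1}\leq\lambda_k\theta_k^0$, so $\lambda_k>0$. Hence the pair is compatible and induces $f$.

For uniqueness, let $(\pi,\theta)$ be any compatible real pair that induces $f$. By Lemma~\ref{lem:axioms}, $f(p\br{1}+q\bl{m})\leq k$ if and only if $p/(p+q)\geq\theta_k$. This determines $\theta_k$. Moreover, $f(tb+p\br{1}+q\bl{m})\leq k$ if and only if $\sigma_k(b)\geq(q\theta_k-p(1-\theta_k))/t$. As $p,q\geq0$ and $t\geq1$ range over the integers, these bounds are dense in $\R$. This determines $\sigma_k(b)$ and thus $\pi(b,k)$.
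\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lex}]
(1) One direction follows from Lemma~\ref{lem:axioms} and Proposition~\ref{prop:cuts}. For the other, note that betweenness implies reinforcement, so Section~\ref{app:derive} applies. For every cut $k$ of the range, betweenness shows that $U=\{P\colon f(P)\leq k\}$ and $W=\{P\colon f(P)>k\}$ are closed under addition. Applying Lemma~\ref{lem:separate} to these sets and then Lemma~\ref{lem:compatible} gives a compatible lexicographic pair that induces $f$.

(2) A rule of the stated form is anonymous and reinforcing by Lemma~\ref{lem:axioms}. It is robust by Proposition~\ref{prop:cuts}(2), because the truth of $f(P)\leq k$ is constant for those cuts of $A$ that are not cuts of $S$.

Conversely, let $f$ be anonymous, robust, and reinforcing, with range $S$. It is strategyproof by Proposition~\ref{prop:cuts}. If there were a cut $k$ of $S$ and an alternative $x$ with $k<x<k^+$, the ballot $\{x\}$ would lie in both $L_k$ and $R_k$. This contradicts Lemma~\ref{lem:options}, so $S$ is an interval.

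Take the pair of Lemma~\ref{lem:signs} and a cut $k$ of $S$. For a profile $P$, define $P^k$ by replacing the intervals in $L_k$ by $\{k\}$, those in $R_k$ by $\{k+1\}$, and all others by $[k,k+1]$. By Proposition~\ref{prop:cuts}(2), $f(P)\leq k$ if and only if $f(P^k)\leq k$. All ballots of $P^k$ lie in $R_{k-1}$ and in $L_{k+1}$, as far as these are cuts of $S$. So $f(P^k)\in\{k,k+1\}$ by Lemma~\ref{lem:options}. By Lemma~\ref{lem:signs}, $\sigma_k(P^k)$ is therefore positive if $f(P)\leq k$ and negative otherwise.

We now change the position of every interval that straddles $k$ to $\pi([k,k+1],k)$, so that the new margin of $P$ is the old margin of $P^k$. After doing this for all cuts, the pair satisfies the hypothesis of Lemma~\ref{lem:compatible}. That lemma gives a compatible pair that induces $f$ and assigns a common position to all intervals that straddle a given cut.
\end{proof}

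\begin{thebibliography}{99}

\bibitem[Barber\`a and Peleg(1990)]{BaPe90}
S.~Barber\`a and B.~Peleg.
Strategy-proof voting schemes with continuous preferences.
\emph{Social Choice and Welfare}, 7:31--38, 1990.

\bibitem[Barber\`a et~al.(1993)]{BGS93}
S.~Barber\`a, F.~Gul, and E.~Stacchetti.
Generalized median voter schemes and committees.
\emph{Journal of Economic Theory}, 61:262--289, 1993.

\bibitem[Basile et~al.(2020)]{BRR20}
A.~Basile, S.~Rao, and K.~P.~S. Bhaskara~Rao.
Anonymous, non-manipulable, binary social choice.
arXiv:2007.01552, 2020.

\bibitem[Berga(1998)]{Berg98}
D.~Berga.
Strategy-proofness and single-plateaued preferences.
\emph{Mathematical Social Sciences}, 35:105--120, 1998.

\bibitem[Berga and Moreno(2009)]{BeMo09}
D.~Berga and B.~Moreno.
Strategic requirements with indifference: single-peaked versus single-plateaued preferences.
\emph{Social Choice and Welfare}, 32:275--298, 2009.

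\bibitem[Black(1948)]{Blac48}
D.~Black.
On the rationale of group decision-making.
\emph{Journal of Political Economy}, 56:23--34, 1948.

\bibitem[Cantala(2004)]{Cant04}
D.~Cantala.
Choosing the level of a public good when agents have an outside option.
\emph{Social Choice and Welfare}, 22:491--514, 2004.

\bibitem[De et~al.(2026)]{DPP26}
P.~De, A.~Panda, and A.~Pramanik.
Single-peaked domain augmented with complete indifference: A characterization of target rules with a default.
arXiv:2603.17772, 2026.

\bibitem[Gibbard(1973)]{Gibb73}
A.~Gibbard.
Manipulation of voting schemes: A general result.
\emph{Econometrica}, 41:587--601, 1973.

\bibitem[Jennings et~al.(2024)]{JLPV24}
A.~B. Jennings, R.~Laraki, C.~Puppe, and E.~M. Varloot.
New characterizations of strategy-proofness under single-peakedness.
\emph{Mathematical Programming}, 203:207--238, 2024.

\bibitem[Lahiri and Pramanik(2020)]{LaPr20}
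A.~Lahiri and A.~Pramanik.
On strategy-proof social choice between two alternatives.
\emph{Social Choice and Welfare}, 54:581--607, 2020.

\bibitem[Laraki and Varloot(2023)]{LaVa23}
R.~Laraki and E.~Varloot.
Grading and ranking large number of candidates.
arXiv:2302.12207, 2023.

\bibitem[Lederer(2025)]{Lede25}
P.~Lederer.
Robust voting rules on the interval domain.
arXiv:2509.04874, 2025.

\bibitem[Moulin(1980)]{Moul80}
H.~Moulin.
On strategy-proofness and single peakedness.
\emph{Public Choice}, 35:437--455, 1980.

\bibitem[Moulin(1984)]{Moul84}
H.~Moulin.
Generalized Condorcet-winners for single peaked and single-plateau preferences.
\emph{Social Choice and Welfare}, 1:127--147, 1984.

\bibitem[Nehring and Puppe(2007)]{NePu07}
K.~Nehring and C.~Puppe.
The structure of strategy-proof social choice. Part I: General characterization and possibility results on median spaces.
\emph{Journal of Economic Theory}, 135:269--305, 2007.

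\bibitem[Pivato(2013)]{Piva13}
M.~Pivato.
Variable-population voting rules.
\emph{Journal of Mathematical Economics}, 49:210--221, 2013.

\bibitem[Satterthwaite(1975)]{Satt75}
M.~A. Satterthwaite.
Strategy-proofness and Arrow's conditions: Existence and correspondence theorems for voting procedures and social welfare functions.
\emph{Journal of Economic Theory}, 10:187--217, 1975.

\bibitem[Smith(1973)]{Smit73}
J.~H. Smith.
Aggregation of preferences with variable electorate.
\emph{Econometrica}, 41:1027--1041, 1973.

\bibitem[Young(1975)]{Youn75}
H.~P. Young.
Social choice scoring functions.
\emph{SIAM Journal on Applied Mathematics}, 28:824--838, 1975.

\bibitem[Yu(2026)]{Yu26}
H.~Yu.
Strategy-proof interval aggregation.
arXiv:2610.08435, 2026.

\end{thebibliography}
\end{document}
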